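\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Mather Measures and the Effective Transfer\\ of a Kantorovich Operator: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowles and Ghoussoub attached to every continuous backward linear transfer a Ma\~n\'e constant, Mather measures, weak KAM solutions and an idempotent {\it effective transfer}. We give a short and self-contained proof of their theorem, based on two observations. First, Jensen's inequality along a closed chain of measures gives both the growth of the iterates and the factorization through the Aubry set. Second, the effective transfer is the convolution square of the convex envelope of the lower limit of the normalized iterates. This formula is invariant under time reversal, which settles the case of transfers that are both backward and forward. It also identifies the class in which the effective transfer is maximal.
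\end{abstract}

\section{Introduction}

This note is concerned with the ergodic theorem of Bowles and Ghoussoub \cite[Theorem 1.7]{BG1}, which extends the weak KAM theory of Mather \cite{Mat} and Fathi \cite{Fa} to a large class of non-linear operators. Let $X$ be a compact metric space, and let $\PP$ be the set of its Borel probability measures with the weak$^*$ topology, which is that of the Wasserstein metric. We write $\mu(f)$ for $\int_X f\,d\mu$. A {\it backward Kantorovich operator} is a map $T$ from $C(X)$ to the upper semi-continuous functions $X\to[-\infty,+\infty)$ such that:
\begin{itemize}
\item[a)] $Tf\le Tg$ whenever $f\le g$;
\item[b)] $T(\lambda f+(1-\lambda)g)\le \lambda Tf+(1-\lambda)Tg$ for $0<\lambda<1$;
\item[c)] $T(f+a)=Tf+a$ for $a\in\R$.
\end{itemize}

\begin{defn}
The {\it backward linear transfer} with operator $T$ is the functional
\begin{equation}\label{def}
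\T(\mu,\nu)=\sup\{\nu(f)-\mu(Tf);\ f\in C(X)\},\qquad \mu,\nu\in\PP.
\end{equation}
A functional $\T$ is a {\it forward linear transfer} with operator $T^+$ if its transpose $\tilde\T(\mu,\nu):=\T(\nu,\mu)$ is a backward linear transfer with operator $f\mapsto -T^+(-f)$.
\end{defn}

Linear transfers are jointly convex, lower semi-continuous and bounded below. They are composed by {\it inf-convolution},
\[
\cS\star\T(\mu,\nu)=\inf\{\cS(\mu,\sigma)+\T(\sigma,\nu);\ \sigma\in\PP\}.
\]
We let $\T_n=\T\star\dots\star\T$ ($n$ factors), and call $\cS$ {\it idempotent} if $\cS\star\cS=\cS$. The {\it Ma\~n\'e constant} of $\T$ is
\[
c=c(\T):=\min\{\T(\mu,\mu);\ \mu\in\PP\},
\]
and the minimizers are the {\it Mather measures}. A function $u\in C(X)$ is a {\it backward} (resp., {\it forward}) {\it weak KAM solution} if $Tu+c=u$ (resp., $T^+u-c=u$).

\begin{thm}\label{main}
Let $\T:\PP\times\PP\to\R$ be a continuous backward linear transfer with operator $T$. Let $\HH$ be the largest convex lower semi-continuous function below
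\[
h:=\liminf_{n\to\infty}\,(\T_n-nc),\qquad\text{and set}\qquad \T_\infty:=\HH\star\HH .
\]
Then $\T_\infty$ is a continuous idempotent backward linear transfer, its operator $T_\infty:C(X)\to C(X)$ is idempotent, and the following hold:
\begin{enumerate}
\item The functions $\T_n-nc$ are uniformly bounded, and $T^nf/n\to-c$ uniformly for each $f\in C(X)$.

\item $\HH$ is the largest backward linear transfer below $h$. We have $\T_\infty\le h$ and
\[
\T_\infty=(\T-c)\star\T_\infty=\T_\infty\star(\T-c).
\]
Among the convex lower semi-continuous functionals $\cS\le h$, hence among the linear transfers below $h$, $\T_\infty$ is the largest that is idempotent, and also the largest that satisfies $\cS=(\T-c)\star\cS$.

\item $TT_\infty f+c=T_\infty f$ for each $f\in C(X)$, and $T_\infty$ fixes every backward weak KAM solution. Each such solution $u$ satisfies
\begin{equation}\label{lip}
\nu(u)-\mu(u)\le\T_\infty(\mu,\nu)\qquad\text{for all }\mu,\nu\in\PP.
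\end{equation}

\item The Aubry set $\A:=\{\sigma\in\PP;\ \T_\infty(\sigma,\sigma)=0\}$ is non-empty, and for all $\mu,\nu\in\PP$,
\[
\T_\infty(\mu,\nu)=\min\{\T_\infty(\mu,\sigma)+\T_\infty(\sigma,\nu);\ \sigma\in\A\}.
\]
The minimum is attained at a Mather measure.

\item Mather measures exist, and all of them belong to $\A$.

\item If $\T$ is also a forward linear transfer, then so is $\T_\infty$. Its forward operator $T^+_\infty$ is idempotent with range the set of forward weak KAM solutions, and $(T^+)^nf/n\to c$. Moreover,
\begin{equation}\label{dual}
\T_\infty(\mu,\nu)=\sup\{\nu(f^+)-\mu(f^-);\ (f^-,f^+)\in\I\},
\end{equation}
where $\I$ consists of the pairs formed by a backward solution $f^-$ and a forward solution $f^+$ with $\sigma(f^-)=\sigma(f^+)$ for all $\sigma\in\A$.
\end{enumerate}
\end{thm}

This is Theorem 1.7 of \cite{BG1}, restated there as Theorem 8.1 and Corollary 8.2. The items are in the same order and $T_\infty$ is the same operator. One phrase had to be made precise. The introduction of \cite{BG1} describes $\T_\infty$ as the ``largest linear transfer envelope'' below the lower limit of the iterates, while its Section 8 states and proves only $\T_\infty\le h$. Maximality among {\it all} linear transfers below $h$ is incompatible with the other conclusions, as Example \ref{three} shows. Item 2 gives maximality among those that satisfy either of the two equations required of $\T_\infty$.

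The proof in \cite{BG1} adapts the scheme of Bernard and Buffoni \cite{BB} for a continuous cost on a compact space. It obtains $c$ from two subadditivity arguments. It proves item 4 by splitting a pair of measures infinitely often and then extracting and refining subsequences. It finds Mather measures from a further sequence built inside $\A$. Finally, it derives \eqref{dual} from a representation theorem for Lipschitz functionals on $\A$ \cite[Theorem 7.2]{BG1}.

Here none of these steps is needed. We start from the Mather measures, which exist by compactness. One inequality, Lemma \ref{close}, then gives item 1 when applied to $\T$, and item 4 when applied to an auxiliary functional. The formula $\T_\infty=\HH\star\HH$ gives the maximality, and shows at once that the backward and forward constructions lead to the same transfer. We use neither the representation of transfers as weak transports nor the extension of $T$ to semi-continuous functions. Apart from Dini's theorem, we rely on two consequences of the Hahn--Banach theorem \cite[Chapter I]{ET}. A continuous convex function on a Banach space has a subgradient at every point, and a proper convex lower semi-continuous function on a locally convex space is the supremum of its continuous affine minorants (the Fenchel--Moreau theorem).

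Several ingredients are borrowed. Lemma \ref{duality} is from \cite{BG1}, and so is the idea of applying the iterates of $T$ to the upper limit of an orbit. Averaging a chain is classical in turnpike theory (see Gale \cite{Ga}). It is used in \cite{BG1} to produce Mather measures, and in the later paper \cite[Section 3]{BG2} to compute $\lim_n\frac1n\min\T_n$. That paper also considers idempotent operators commuting with $T$. The pairs in item 6 are Fathi's conjugate pairs \cite{Fa}, which we produce as in \cite{BB,BG1}. The theory is developed further in a monograph announced in \cite{Gh}; that announcement contains only the front matter, and we make no comparison with the proofs in the book.

Section 2 contains three lemmas, and Section 3 the proof of Theorem \ref{main}. Section 4 treats semi-groups and gives the example. It also recovers the formulae of \cite[Theorem 1.6]{BG1} for $c$, which need no continuity. The existence of weak KAM solutions for discontinuous transfers \cite[Sections 9--10]{BG1} is a separate question that we do not address.

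\section{Duality and closed chains}

Properties a) and c) give $Tf\le Tg+\|f-g\|_\infty$, so a finite Kantorovich operator is $1$-Lipschitz.

\begin{lem}\label{duality}
Let $\T$ be a backward linear transfer with operator $T$.
\begin{enumerate}
\item For $\mu\in\PP$ and $f\in C(X)$,
\begin{equation}\label{leg}
\mu(Tf)=\max\{\nu(f)-\T(\mu,\nu);\ \nu\in\PP\}.
\end{equation}
In particular $\T$ determines $T$, and $T$ maps $C(X)$ to itself if $\T$ is finite and continuous.
\item If $\cS$ is a backward linear transfer with operator $S$, and both $S$ and $T$ map $C(X)$ to itself, then $\cS\star\T$ is the backward linear transfer with operator $ST$.
\end{enumerate}
\end{lem}

\pf 1) The inequality ``$\ge$'' follows from \eqref{def}, so we may assume $\mu(Tf)>-\infty$. Then $\Gamma(g):=\mu(Tg)$ is finite, convex and $1$-Lipschitz on $C(X)$. Hence there is a signed measure $\nu$ such that
\[
\Gamma(g)\ge\Gamma(f)+\nu(g-f)\qquad\text{for all }g\in C(X).
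\]
Taking $g\le f$ shows that $\nu\ge0$, and taking $g=f\pm1$ shows that $\nu(1)=1$. The same inequality says that the supremum in \eqref{def} is attained at $f$, which proves \eqref{leg}. For the last assertion, take $\mu=\delta_x$.

2) Since $\PP$ is compact and convex, $\cS\star\T$ is convex and lower semi-continuous. Using \eqref{leg} twice,
\[
\sup_\nu\{\nu(f)-\cS\star\T(\mu,\nu)\}=\sup_\sigma\{\sigma(Tf)-\cS(\mu,\sigma)\}=\mu(STf).
\]
Now $ST$ satisfies a), b) and c), and the Fenchel--Moreau theorem in the variable $\nu$ concludes. \qed

\begin{lem}\label{close}
Let $F$ be convex on $\PP\times\PP$, and let $c(F)=\inf_\sigma F(\sigma,\sigma)$. For any $\sigma_0,\dots,\sigma_n\in\PP$,
\[
F(\sigma_0,\sigma_1)+\dots+F(\sigma_{n-1},\sigma_n)+F(\sigma_n,\sigma_0)\ge(n+1)\,c(F).
\]
\end{lem}

\pf The barycenter of these $n+1$ pairs lies on the diagonal. Apply Jensen's inequality. \qed

\begin{lem}\label{dini}
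If $(\varphi_n)$ is a uniformly bounded equicontinuous sequence on a compact metric space, then $\varphi=\limsup_n\varphi_n$ is continuous and $\limsup_n\max\varphi_n=\max\varphi$.
\end{lem}

\pf The functions $\sup_{k\ge n}\varphi_k$ are equicontinuous and decrease to $\varphi$. So $\varphi$ is continuous, and the convergence is uniform by Dini's theorem. \qed

\section{Ergodic properties of continuous transfers}

We now prove Theorem \ref{main}. Replacing $\T$ by $\T-c$ and $T$ by $T+c$, we assume that $c=0$.

\subsection{Bounds on the iterates}\label{s1}

Let $M=\max|\T|$, and let $\bar\mu$ be a Mather measure, which exists by compactness. Lemma \ref{close} gives $\T_n(\mu,\nu)+\T(\nu,\mu)\ge0$, while the chain $\mu,\bar\mu,\dots,\bar\mu,\nu$ costs at most $2M$. Therefore
\[
-M\le\T_n\le2M .
\]
An infimum of functions with a common modulus of continuity keeps that modulus. Since $\T_{n+1}=\T\star\T_n=\T_n\star\T$, the sequence $(\T_n)$ is therefore equicontinuous. By Lemma \ref{duality},
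\[
T^nf(x)=\max_\nu\{\nu(f)-\T_n(\delta_x,\nu)\},
\]
so $(T^nf)$ is uniformly bounded and equicontinuous for each $f\in C(X)$. This proves item 1.

\subsection{The convex envelope is a linear transfer}\label{s2}

Define
\[
Lf:=\limsup_{n\to\infty}T^nf .
\]
This is a Kantorovich operator, and it maps $C(X)$ to itself by Lemma \ref{dini}. For $f,g\in C(X)$, Lemma \ref{duality} gives
\[
\max_{\mu,\nu}\{\nu(f)-\mu(g)-\T_n(\mu,\nu)\}=\max_X\,(T^nf-g).
\]
Applying Lemma \ref{dini} to both sides, we obtain
\[
\max_{\mu,\nu}\{\nu(f)-\mu(g)-h(\mu,\nu)\}=\max_X\,(Lf-g).
\]
So the affine function $\nu(f)-\mu(g)$ lies below $h$ exactly when $g\ge Lf$. By the Fenchel--Moreau theorem, every convex lower semi-continuous function on $\PP\times\PP$ is a supremum of functions of this form, constants being absorbed in $f$. Hence
\[
\HH(\mu,\nu)=\sup\{\nu(f)-\mu(Lf);\ f\in C(X)\}.
\]
Thus $\HH$ is the backward linear transfer with operator $L$, and it is the largest one below $h$. By Lemma \ref{duality}, $\T_\infty=\HH\star\HH$ is the backward linear transfer with operator $T_\infty=L^2$.

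\subsection{Weak KAM solutions and maximality}\label{s3}

Let $f\in C(X)$ and $\varepsilon>0$. Lemma \ref{dini}, applied to $T^nf-Lf$, gives $T^nf\le Lf+\varepsilon$ for large $n$. Applying $T$ and letting $n\to\infty$, then $\varepsilon\to0$, we get $Lf\le TLf$. The sequence $T^nLf$ is therefore non-decreasing. Its limit is $L^2f$ by the definition of $L$, so
\begin{equation}\label{up}
Lf\le T^nLf\ \uparrow\ T_\infty f ,
\end{equation}
uniformly by Dini's theorem. It follows that $TT_\infty=T_\infty$. A fixed point of $T$ is fixed by $L$, hence by $T_\infty$. So $T_\infty$ is idempotent, and \eqref{lip} follows by testing the supremum that defines $\T_\infty$ with $u$. This proves item 3.

Since $LT=L$, we also have $T_\infty T=T_\infty$. By Lemma \ref{duality} and \eqref{up},
\begin{equation}\label{alg}
\T_\infty=\T_\infty\star\T_\infty=\T\star\T_\infty=\T_\infty\star\T
\qquad\text{and}\qquad \T_\infty\le\HH\le h .
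\end{equation}
In particular, $\T_\infty$ is finite and inherits the modulus of continuity of $\T$ in each variable.

Now let $\cS\le h$ be convex and lower semi-continuous, so that $\cS\le\HH$. If $\cS$ is idempotent, then $\cS=\cS\star\cS\le\HH\star\HH=\T_\infty$. If $\cS=\T\star\cS$, then $\cS\le\T_n\star\HH$ for all $n$. By Lemma \ref{duality}, any affine minorant $\nu(f)-\mu(g)$ of $\cS$ then satisfies $g\ge T^nLf$ for all $n$. Hence $g\ge T_\infty f$, and again $\cS\le\T_\infty$. This proves item 2.

\subsection{Factorization through Mather measures}\label{s4}

If $\sigma$ is a Mather measure, then $\T_n(\sigma,\sigma)\le0$ for all $n$, so $\T_\infty(\sigma,\sigma)\le0$ by \eqref{alg}. Idempotence gives $\T_\infty(\sigma,\sigma)\le2\T_\infty(\sigma,\sigma)$. Hence $\sigma\in\A$, which proves item 5.

Fix $\mu,\nu\in\PP$, let $m=\T_\infty(\mu,\nu)$, and consider the continuous convex functions
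\[
\Phi(\sigma)=\T_\infty(\mu,\sigma)+\T_\infty(\sigma,\nu),\qquad
F(\sigma,\tau)=\T_\infty(\mu,\sigma)+\T(\sigma,\tau)+\T_\infty(\tau,\nu).
\]
The three identities in \eqref{alg} say that
\[
\min\Phi=m,\qquad \min_\tau F(\sigma,\tau)=\Phi(\sigma),\qquad \min_\sigma F(\sigma,\tau)=\Phi(\tau).
\]
So if $\Phi(\sigma)=m$, there is $\tau$ with $F(\sigma,\tau)=m$, and then $\Phi(\tau)=m$ as well. This produces a chain with $F(\sigma_i,\sigma_{i+1})=m$ for all $i\ge0$. By Lemma \ref{close}, $(n+1)c(F)\le nm+\max F$ for all $n$, so $c(F)\le m$. There is therefore $\sigma\in\PP$ with
\[
\Phi(\sigma)+\T(\sigma,\sigma)=F(\sigma,\sigma)\le m .
\]
Since $\Phi\ge m$ and $\T(\sigma,\sigma)\ge0$, we get $\Phi(\sigma)=m$ and $\T(\sigma,\sigma)=0$. This proves item 4.

\subsection{Transfers that are both backward and forward}\label{s5}

Suppose that $\tilde\T$ is also a backward linear transfer. It has the same Ma\~n\'e constant as $\T$, and transposition commutes with taking convolution powers, lower limits and convex envelopes. The effective transfer of $\tilde\T$ is thus the transpose of $\T_\infty$. Items 1--5 for $\tilde\T$ now give all the assertions of item 6 other than \eqref{dual}, and they show that forward solutions also satisfy \eqref{lip}.

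Let $(f^-,f^+)\in\I$, and take $\sigma\in\A$ attaining the minimum in item 4. By \eqref{lip},
\begin{align*}
\nu(f^+)-\mu(f^-)&=\big[\sigma(f^-)-\mu(f^-)\big]+\big[\nu(f^+)-\sigma(f^+)\big]\\
&\le\T_\infty(\mu,\sigma)+\T_\infty(\sigma,\nu)=\T_\infty(\mu,\nu).
\end{align*}
Conversely, given $g\in C(X)$, consider the solutions $f^-=T_\infty g$ and $f^+=T^+_\infty f^-$. Formula \eqref{leg} for the transpose of $\T_\infty$ gives, for every $\rho\in\PP$,
\[
\rho(f^+)=\min_\sigma\{\sigma(f^-)+\T_\infty(\sigma,\rho)\}.
\]
The expression in braces is at least $\rho(g)$ by \eqref{def}, and at least $\rho(f^-)$ by \eqref{lip}. If $\rho\in\A$, it equals $\rho(f^-)$ at $\sigma=\rho$. Hence $(f^-,f^+)\in\I$ and
\[
\nu(f^+)-\mu(f^-)\ge\nu(g)-\mu(T_\infty g).
\]
Taking the supremum over $g$ gives \eqref{dual}, and Theorem \ref{main} is proved. \qed

\section{Semi-groups and further remarks}

\subsection{Semi-groups of linear transfers}

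The same proof gives the continuous-time version \cite[Theorem 8.5]{BG1}.

\begin{thm}
Let $(\T_t)_{t>0}$ be continuous backward linear transfers with operators $T_t$. Assume that $\T_{s+t}=\T_s\star\T_t$ for $s,t>0$, and that $\sup_{1\le t\le2}\max|\T_t|<\infty$. Let $c$ and the Mather measures be those of $\T_1$. Then Theorem \ref{main} holds with $n$ replaced by a real $t\ge1$. The equations involving $\T-c$, $T+c$ and $T^+-c$ are now read with $\T_t-ct$, $T_t+ct$ and $T^+_t-ct$ for all $t>0$, and in item 6 every $\T_t$ is assumed to be forward.
\end{thm}

\pf Replace $\T_t$ by $\T_t-ct$. For $t\ge2$ we can write $\T_t=\T_s\star\T_n$ with $s\in[1,2]$ and $n$ an integer, and also $\T_t=\T_1\star\T_{t-1}=\T_{t-1}\star\T_1$. By Section \ref{s1}, the family $(\T_t)_{t\ge2}$ is uniformly bounded and equicontinuous. Define $h$ and $L$ with $t\to\infty$; Lemma \ref{dini} holds for a real parameter with the same proof.

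In Section \ref{s3}, applying $T_s$ in place of $T$ gives $Lf\le T_sLf$ for every $s>0$. So $t\mapsto T_tLf$ is non-decreasing with uniform limit $L^2f$, and $T_sL^2=L^2=L^2T_s$. The rest is unchanged, with $\T=\T_1$ in Section \ref{s4}. \qed

\medskip
In \cite{BG1} the family is assumed equicontinuous, which we do not need. Boundedness on $[1,2]$ is not listed there as a hypothesis, but it is used in the subadditivity argument for \cite[Proposition 8.3]{BG1}, and it is part of the conclusion of that proposition. It cannot be omitted: take for $X$ a single point and $\T_t=a(t)$, where $a$ is additive but not linear.

\subsection{The largest transfer below $h$ need not be idempotent}

\begin{exa}\label{three}
Let $X=\{0,1,2\}$, and identify functions with triples. Set
\[
Pf=\Big(\frac{f(1)+f(2)}2,\ f(2),\ f(1)\Big),\qquad Tf=P\big(f\vee(\max f-1)\big).
\]
Then $T$ is a Kantorovich operator. In \eqref{def}, replacing $f$ by $f\vee(\max f-1)$ leaves $Tf$ unchanged and does not decrease $\nu(f)$. Hence
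\[
\T(\mu,\nu)=\max\{\nu(f)-\mu(Pf);\ 0\le f\le1\}.
\]
This transfer is continuous and non-negative, and it vanishes at $\mu=\nu=\frac12(\delta_1+\delta_2)$, so $c=0$. For $f=(0,1,0)$, the iterates $T^nf$, $n\ge1$, alternate between $(\frac12,0,1)$ and $(\frac12,1,0)$. Thus
\[
Lf=(\tfrac12,1,1),\qquad\text{while}\qquad TLf=L^2f=(1,1,1).
\]
By Lemma \ref{duality}, the largest linear transfer $\HH$ below $h$ satisfies neither $\HH\star\HH=\HH$ nor $\T\star\HH=\HH$.
\end{exa}

\subsection{The Ma\~n\'e constant without continuity}

For completeness we include \cite[Theorem 1.6]{BG1}, which was not used above. The limit is computed as in \cite[Section 3]{BG2}.

\begin{prop}
Let $\T$ be any backward linear transfer with $c=c(\T)<+\infty$, and let $m_n=\min\T_n$. Then
\[
c=\frac1n\min_\mu\T_n(\mu,\mu)\ \text{ for every }n,\qquad c=\sup_n\frac{m_n}n=\lim_n\frac{m_n}n .
\]
If $Tu+k=u$ for some $u\in C(X)$ and $k\in\R$, then $k=c$.
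\end{prop}

\pf Lemma \ref{close} gives $\T_n(\mu,\mu)\ge nc$, with equality at a Mather measure. In particular $m_n\le nc$. Take a chain $\sigma_0,\dots,\sigma_n$ of cost $m_n$, and let $\alpha_n$ and $\beta_n$ be the means of its first $n$ and last $n$ terms. Then $\T(\alpha_n,\beta_n)\le m_n/n$ by convexity, and $\alpha_n-\beta_n\to0$. Compactness and lower semi-continuity give $c\le\liminf_n m_n/n$.

If $Tu+k=u$, applying \eqref{leg} $n$ times gives $\max_\nu\{\nu(u)-\T_n(\mu,\nu)\}=\mu(u)-nk$ for every $\mu$. Hence $|m_n-nk|\le2\|u\|_\infty$, and $k=c$. \qed

\end{document}
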